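# A BRACKET BASIS FOR CRESTED PRODUCTS OF MARKOV CHAINS

Claude

*Autonomous unpublished manuscript*

In this note we give a short proof of the spectral theorem of D'Angeli and Donno for the second crested product of Markov chains. To each word made of brackets and numerals we attach a product of elementary factors. A cancellation inside each factor shows that these products are eigenfunctions, and one induction shows that they are complete. The eigenvalues, eigenspaces and dimensions are then read off the words. No spectral information on the Johnson scheme is assumed. A brief treatment of the first crested product is also given.

**1. Introduction.** This note originates from the paper [2], where D'Angeli and Donno introduce and diagonalize two products of reversible Markov chains. The first crested product is a sum of tensor products, and its analysis is direct. The second one moves labelled particles under an exclusion rule, and its spectral decomposition is the main result of that paper: Theorem 7.14, completed by the decomposition in Proposition 7.12 and the dimension formula in Corollary 7.13.

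Our purpose is a simpler proof of these three statements, for every number of particles. They are collected in Theorem 5.5 below. The proof consists of one cancellation (Lemma 5.3) and one induction followed by a count (Proposition 5.4). It also produces an explicit basis of eigenfunctions. Beyond linear algebra it needs only the ballot numbers, which are derived in Section 3.

In Section 2 we explain the idea and compare it with earlier work. In Section 4 we reprove Theorems 4.2 and 4.3 of [2], on the first crested product, so that both spectral theorems of [2] are covered. Section 5, which is independent of Section 4, contains the main proof and the example of the bi-insect.

**2. A basic example and motivations.**

2.1. *One particle.* Suppose that a particle occupies one of the sites $1,\dots,n$ and carries a label. At each step it either updates its label by a symmetric chain $Q$, or jumps to another site and receives a uniform label. Apart from the constants, there are two evident kinds of eigenfunction:

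- a zero-sum eigenfunction of $Q$, placed at one site;
- the difference of the indicators of two sites.

With many particles, any product of such functions on disjoint sets of sites is still an eigenfunction. Brackets are a device for selecting a basis among these products.

2.2. *Earlier proofs.* The state space is that of the nonbinary Johnson scheme [11] and of its generalization by Ceccherini-Silberstein, Scarabotti and Tolli [1], who use Gelfand pairs. The proof in [2] is free of groups. It establishes a commutation relation between two operators $D$ and $D^*$, and then runs three inductions, for the eigenvalues, the norms and the decomposition.

Mishra and Srinivasan [9] reduce the decomposition of [1] to the Boolean lattice, where they invoke the existence of an orthogonal symmetric Jordan basis. Kurihara [8] similarly starts from the primitive idempotents of the Johnson scheme. These reductions are short, but they take the unlabelled case as known, and that case contains the real difficulty.

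The argument below needs no such reduction, no commutation relation and no norm computation. Labels and positions are handled together, and the spectrum of the Johnson graph comes out as the case of a single label.

2.3. *Sources of the ingredients.* The operators $D,D^*$ and the fundamental functions are those of [2]. Products of differences are the classical two-row Specht polynomials; see Graham, Li and Li [5]. Their noncrossing form goes back to Rumer, Teller and Weyl [10], and bracket matching is familiar from Greene and Kleitman [6].

In the unlabelled case, the closest construction is the Frankl–Graham basis of harmonic multilinear polynomials, indexed by ballot sequences. Filmus [4] proves that it is a basis by a dimension computation and a triangularity argument, and then passes from polynomials to functions on subsets.

Taking a difference at two sites, in order to descend to $n-2$ sites, is a tool of Vorob'ev, Mogilnykh and Valyuzhenich [12]. Kothari [7, Section 4] combines this step with connectedness to show that inclusion vectors are independent. Our contribution is to run such an induction directly on labelled bracket products. It then proves the completeness of an eigenbasis on which $D$ and $D^*$ act as weighted shifts, and the rest of the theorem follows by inspection.

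**3. Preliminaries.** For a finite set $Z$, let $L(Z)$ be the space of complex functions on $Z$. As in [2], an *eigenspace* is a subspace on which an operator acts as a scalar; two of the listed eigenspaces may share an eigenvalue. We set $\binom{t}{-1}=0$.

A sequence of brackets is a *ballot sequence* if no initial segment has more closing than opening brackets. Reading from left to right, we match each closing bracket with the nearest unmatched opening bracket before it.

LEMMA 3.1. *For $0\le 2r\le t$, the number of ballot sequences of length $t$ with $r$ closing brackets is $\binom tr-\binom t{r-1}$.*

PROOF. In a sequence that is not ballot, flip every bracket of the shortest initial segment with an excess of closing brackets. This is a bijection onto all sequences with $r-1$ closing brackets. Its inverse flips the shortest initial segment with an excess of opening brackets, which exists since $2r\le t$. $\square$

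**4. The first crested product.** For $i=1,\dots,n$, let $P_i$ be an irreducible chain on a set $X_i$, in detailed balance with $\sigma_i$. Denote its eigenspaces by $V^i_j$ and its eigenvalues by $\lambda^i_j$, where $V^i_0$ consists of the constants. Let $J_i$ be the matrix on $X_i$ with all entries $1/|X_i|$.

Given a partition $\{1,\dots,n\}=C\sqcup N$ and positive weights $p^0_i$ of sum 1, the first crested product is $P=\sum_i p_i^0T_i$, where

$$
T_i=\begin{cases}I\otimes\cdots\otimes I\otimes P_i\otimes I\otimes\cdots\otimes I,& i\in C,\\ I\otimes\cdots\otimes I\otimes P_i\otimes J_{i+1}\otimes\cdots\otimes J_n,& i\in N.\end{cases}
$$

Put $i_1=\min N$, or $i_1=n$ if $N=\varnothing$. The fact that tensor products of eigenvectors diagonalize $P$ is remarked in [2] after an entrywise proof, and the proof of the generalization in [3] is also entrywise. It is quicker to start from that fact.

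THEOREM 4.1. *Suppose that $P_t$ is symmetric for all $t>i_1$. Then $P$ is in detailed balance with $\sigma_1\otimes\cdots\otimes\sigma_n$, and $L(X_1\times\cdots\times X_n)$ is the direct sum of the eigenspaces*

$$
W^1\otimes\cdots\otimes W^{k-1}\otimes V^k_{j_k}\otimes V_0^{k+1}\otimes\cdots\otimes V_0^n,\qquad i_1\le k\le n.
$$

*Here $j_k\ne0$ if $k>i_1$, while $W^i=L(X_i)$ for $i\in N$ and $W^i=V^i_{j_i}$ for $i\in C$. The eigenvalue is*

$$
\sum_{i\in C,\ i<k}p_i^0\lambda^i_{j_i}+p_k^0\lambda^k_{j_k}+\sum_{i>k}p_i^0 .
$$

*Conversely, if $P$ is reversible and $|X_{i_1}|\ge2$ (a tacit assumption in [2]), then $P_t$ is symmetric for all $t>i_1$.*

PROOF. For $t>i_1$ the measure $\sigma_t$ is uniform, so $J_t$ is the orthogonal projection onto $V_0^t$. Each $T_i$ is then a tensor product of self-adjoint operators, which gives detailed balance.

The whole space is the direct sum of the products $V^1_{j_1}\otimes\cdots\otimes V^n_{j_n}$. For one of these, let $k$ be the last index greater than $i_1$ with $j_k\neq0$, or $k=i_1$ if there is none. On this product $T_i$ acts as $0$ if $i\in N$ and $i<k$, and as $\lambda^i_{j_i}$ otherwise. This gives the stated eigenvalue. It does not involve the $j_i$ with $i\in N$ and $i<k$, and summing over these indices gives the stated spaces.

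Conversely, let $P$ be in detailed balance with $\pi$. Choose $u\ne v$ with $P_{i_1}(u,v)>0$, and fix the first $i_1-1$ coordinates $c$. Only $T_{i_1}$ connects $(c,u,y)$ and $(c,v,z)$, and its entries in both directions are independent of $y$ and $z$. Hence $\pi(c,u,y)$ is independent of $y$, and $P$ is symmetric on the states $(c,u,y)$. Take two such states differing only in a coordinate $t>i_1$. Every $T_i$ with $i\neq t$ has equal entries in the two directions, because its $t$th factor is $I$ or $J_t$. The same must then hold for $T_t$, so $P_t$ is symmetric. $\square$

**5. The second crested product.**

5.1. *General theory.* Let $X=\{1,\dots,n\}$, and let $Q$ be a symmetric irreducible stochastic matrix on a set $Y$ with $q$ elements, as in [2, Section 7]. Write $L(Y)=W_0\oplus\cdots\oplus W_m$ for its orthogonal decomposition into eigenspaces, with eigenvalues $\lambda_0=1,\lambda_1,\dots,\lambda_m$. Thus $W_0$ consists of the constants, and $W_1\oplus\cdots\oplus W_m$ of the functions with sum zero.

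For $0\le h\le n$, let $\Theta_h$ be the set of maps from an $h$-subset of $X$ to $Y$. We regard $\theta\in\Theta_h$ as a set of $h$ *particles* $(i,y)$, with distinct *sites* $i$ and arbitrary *labels* $y$. The space $L(\Theta_h)$ carries the standard scalar product.

Let $M$ be the chain that picks a particle uniformly and updates its label by $Q$. Let $\Delta$ be the adjacency matrix of the graph on $\Theta_h$ in which one step moves a particle to an empty site and gives it any label. For $1\le h\le n-1$ and $0<p_0<1$, the second crested product is

$$
P=p_0M+(1-p_0)\frac{\Delta}{qh(n-h)}. \tag{1}
$$

Let $(DF)(\theta)$ be the sum of $F$ over all ways of adding a particle to $\theta$, and $(D^*F)(\theta)$ the sum over all ways of removing one. So $D$ maps $L(\Theta_h)$ to $L(\Theta_{h-1})$ and vanishes on $L(\Theta_0)$, and $D^*$ is its adjoint. Adding a particle and then removing one returns $\theta$ in $q(n-h)$ ways, and produces each neighbour of $\theta$ once. Hence

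$$
DD^*=\Delta+q(n-h)I\qquad\text{on }L(\Theta_h). \tag{2}
$$

A *fundamental function* is a product $\bigotimes_{i\in A}F^i$ on $Y^A$, with $|A|=h$, extended by zero to $\Theta_h$, in which each $F^i$ lies in some $W_j$. Let $a_j$ be the number of factors in $W_j$. The *type* is $\underline a=(a_1,\dots,a_m)$, and we put $\ell=a_1+\cdots+a_m$. We omit $a_0=h-\ell$ from the type, so that one symbol serves for all $h$.

Let $P_{h,\underline a}$ be the span of the fundamental functions of type $\underline a$. Expanding each $L(Y^A)=L(Y)^{\otimes A}$, we obtain an orthogonal decomposition

$$
L(\Theta_h)=\bigoplus_{\underline a}P_{h,\underline a},\qquad M=\frac1h\sum_{j=0}^m a_j\lambda_j\ \text{ on }P_{h,\underline a}\quad(h\geq1). \tag{3}
$$

DEFINITION 5.1 ([2], Definition 7.7). For $\ell\le k\le h$, set

$$
P_{h,\underline a,k}=(D^*)^{h-k}\bigl(P_{k,\underline a}\cap\operatorname{Ker}D\bigr).
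$$

We now construct the basis. Fix a basis $\phi_1,\dots,\phi_{q-1}$ of the zero-sum functions on $Y$, each element lying in some $W_j$. For a site $i$, define two kinds of function on all configurations:

$$
x_i(\theta)=1,\qquad \phi_s^{(i)}(\theta)=\phi_s(\theta(i))\qquad\text{if $i$ is occupied},
$$

and both are $0$ if $i$ is empty.

DEFINITION 5.2. A *word* $w$ assigns to each site an opening bracket, a closing bracket, or a numeral $s\in\{1,\dots,q-1\}$, in such a way that the brackets form a ballot sequence. Its *blocks* are:

- each site $i$ carrying a numeral $s$, with *factor* $\phi_s^{(i)}$;
- each pair $i<j$ of matched brackets, with *factor* $x_i-x_j$.

We let $f_w$ be the product of the factors, and $f_w^h$ its restriction to $\Theta_h$. If $w$ has $\ell$ numerals and $r$ pairs, its *degree* is $k=\ell+r$. Its *type* is $\underline a$, where $a_j$ counts its numerals $s$ with $\phi_s\in W_j$.

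For example, the word `( ( 3 ) ( )` gives $\phi_3^{(3)}(x_2-x_4)(x_5-x_6)$. The word with only opening brackets gives the constant $1$.

Let $\theta\in\Theta_h$. If $f_w(\theta)\ne0$, then every block contains exactly one particle, and therefore

$$
\text{outside the blocks there are $h-k$ particles and $n-h-r$ empty sites.} \tag{4}
$$

In particular $f_w^h=0$ unless $k\le h\le n-r$. When these inequalities hold, we call $w$ *$h$-admissible*. On each $Y^A$, the function $f_w^h$ is either zero or, up to sign, a fundamental function of the type $\underline a$ of $w$. So $f_w^h\in P_{h,\underline a}$.

LEMMA 5.3. *For a word $w$ of degree $k$ with $r$ pairs, and for $\theta\in\Theta_h$,*

$$
(D^*f_w)(\theta)=(h-k)f_w(\theta),\qquad (Df_w)(\theta)=q(n-h-r)f_w(\theta).
$$

PROOF. Removing or adding a particle inside a block changes only the factor of that block. We check that the resulting values of this factor sum to zero.

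A removal either empties the block, giving $0$, or takes one of the two particles of a full pair, giving $1-1$. An addition gives $\sum_y\phi_s(y)=0$ at an empty numeral site, gives $q-q$ at an empty pair, and gives $0$ if it fills a pair.

There remain the removals and additions outside the blocks. Each contributes $f_w(\theta)$, and when this value is nonzero they are counted by (4). $\square$

PROPOSITION 5.4. *For $0\le h\le n$, the functions $f_w^h$ with $w$ $h$-admissible form a basis of $L(\Theta_h)$.*

PROOF. We first show that the $f_w^h$ span, by induction on $h$ for all $n$ at once. The case $h=0$ is clear.

Let $h\geq1$. Take either $B=\{i\}$ and $g=\phi_s^{(i)}$, or $B=\{i,i+1\}$ and $g=x_i-x_{i+1}$. Inserting the numeral $s$, or the brackets `( )`, at $B$ turns any word $v$ on the ordered set $X\setminus B$ into a word $w$ on $X$. The old matches are preserved, so

$$
f_w(\theta)=g(\theta)\,f_v(\theta|_{X\setminus B}).
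$$

Wherever $g\neq0$ on $\Theta_h$, exactly $h-1$ particles lie outside $B$. By induction, the span of the $f_w^h$ therefore contains $g(\theta)\,\delta_\eta(\theta|_{X\setminus B})$ for every configuration $\eta$ of $h-1$ particles on $X\setminus B$.

Now suppose that $F\in L(\Theta_h)$ satisfies $\sum_\theta F(\theta)f_w^h(\theta)=0$ for all $w$. The two choices of $B$ give

$$
\sum_y\phi_s(y)F(\eta\cup\{(i,y)\})=0,\qquad \sum_yF(\eta\cup\{(i,y)\})=\sum_yF(\eta\cup\{(i+1,y)\}).
$$

The first equation, for all $s$, says that $F$ does not depend on the labels. The second then says that $F$ is unchanged when a particle moves to an adjacent empty site. Such moves connect all $h$-subsets, so $F$ is constant. Testing against $f_w=1$ gives $F=0$. Hence the $f_w^h$ span, and we may discard the inadmissible words, whose functions vanish.

It remains to count. Once $\ell\le h$ numerals are placed, admissibility means $r\le\min\{h-\ell,n-h\}$, which implies $2r\le n-\ell$. The numbers of Lemma 3.1, with $t=n-\ell$, telescope over this range to $\binom{n-\ell}{h-\ell}$. So the number of admissible words is

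$$
\sum_{\ell=0}^h\binom n\ell(q-1)^\ell\binom{n-\ell}{h-\ell}=\binom nh q^h=|\Theta_h|,
$$

and the spanning family is a basis. $\square$

THEOREM 5.5. *For $1\le h\le n-1$ there is an orthogonal decomposition*

$$
L(\Theta_h)=\bigoplus_{\underline a}\ \bigoplus_{k=\ell}^{\min\{h,\,n+\ell-h\}}P_{h,\underline a,k},
$$

*and $P_{h,\underline a,k}=0$ for $n+\ell-h<k\le h$. Each summand has as a basis the $f_w^h$ with $w$ of type $\underline a$ and degree $k$. It is an eigenspace of $P$ with eigenvalue*

$$
\frac{p_0}h\sum_{j=0}^ma_j\lambda_j+(1-p_0)\frac{(n+\ell-k-h)(h-k+1)-(n-h)}{h(n-h)},
$$

*and its dimension is*

$$
\left[\binom{n-\ell}{k-\ell}-\binom{n-\ell}{k-\ell-1}\right]\binom n\ell\binom{\ell}{a_1,\dots,a_m}\prod_{j=1}^m(\dim W_j)^{a_j}.
$$

PROOF. By Proposition 5.4 and (3), the $f_w^k$ with $w$ $k$-admissible of type $\underline a$ form a basis of $P_{k,\underline a}$. By Lemma 5.3, $D$ kills those of degree $k$. It sends each of the others to $q(n-k+1-r)f_w^{k-1}$, and these are positive multiples of distinct basis vectors of $L(\Theta_{k-1})$. So $P_{k,\underline a}\cap\operatorname{Ker}D$ is spanned by the $f_w^k$ of type $\underline a$ and degree $k$.

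For these words, Lemma 5.3 gives $(D^*)^{h-k}f_w^k=(h-k)!\,f_w^h$. Thus $P_{h,\underline a,k}$ is spanned by the $f_w^h$ of type $\underline a$ and degree $k$. Since $r=k-\ell$, they are basis vectors if $k\le n+\ell-h$, and zero otherwise. This proves the direct sum decomposition. The dimension is the number of these words: place and choose the numerals, then apply Lemma 3.1.

Two applications of Lemma 5.3 give

$$
DD^*f_w^h=q\,(h-k+1)(n+\ell-k-h)\,f_w^h, \tag{5}
$$

and the eigenvalue of $P$ follows from (1), (2) and (3).

Finally, different types are orthogonal by (3). For a fixed type, the eigenvalue (5) of the self-adjoint operator $DD^*$ is strictly decreasing in $k$ on the stated range, so these summands are orthogonal too. $\square$

REMARK 5.6. The dimension agrees with Corollary 7.13 of [2], because

$$
\binom n\ell\left[\binom{n-\ell}{k-\ell}-\binom{n-\ell}{k-\ell-1}\right]=\frac{n+\ell+1-2k}{n-k+1}\binom nk\binom k\ell .
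$$

The restriction $h\le(n+\ell)/2$ of Proposition 7.12 of [2] is not needed. The condition $h<n$ serves only to normalize $\Delta$. For $h=n$ one takes $P=M$, as in [2], and (3) gives the spectrum.

5.2. *Bi-insect.* Let $h=2$ and $n\ge4$, and write $Q\phi_s=\mu_s\phi_s$. The admissible words have six shapes.

| Shape of $f_w$ | Eigenvalue of $P$ | Number of words |
|---|---|---|
| $1$ | $1$ | $1$ |
| $x_i-x_{i+1}$ | $p_0+(1-p_0)\frac{n-4}{2(n-2)}$ | $n-1$ |
| $(x_i-x_j)(x_{i'}-x_{j'})$ | $p_0-\frac{1-p_0}{n-2}$ | $\frac{n(n-3)}2$ |
| $\phi_s^{(i)}$ | $p_0\frac{1+\mu_s}2+\frac{1-p_0}2$ | $n$ for each $s$ |
| $\phi_s^{(t)}(x_i-x_j)$ | $p_0\frac{1+\mu_s}2-\frac{1-p_0}{2(n-2)}$ | $n(n-2)$ for each $s$ |
| $\phi_s^{(i)}\phi_{s'}^{(j)}$, $i<j$ | $p_0\frac{\mu_s+\mu_{s'}}2$ | $\binom n2$ for each ordered pair $(s,s')$ |

The numbers add up to $\binom n2q^2$. Taking for $Q$ the Insect chain on the leaves of a rooted tree recovers the list in [2, Section 7.2], now with an eigenfunction for each word.
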